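\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[A Weyl law for the attractor]{A Weyl law for the attractor of the parabolic $p$-Laplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>2$ the global attractor of the parabolic $p$-Laplacian equation may have infinite dimension, and its size is then measured by the Kolmogorov $\e$-entropy. We bound the leading term of this entropy from above and from below by integrals over the sets where complete trajectories are flat. Both bounds carry the same universal constant. They give the exact asymptotics for the degenerate Chafee--Infante equation in every bounded open set, for every dissipative source function on the torus, and for a class of forced Cauchy problems in $\R^n$. The coefficient of the principal part may vanish or be unbounded.
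\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the size of the global attractor of the equation
\begin{equation}
u_t-\dv(\sigma(x)|\nabla u|^{p-2}\nabla u)+\beta(x)u+f(u)=g(x),\qquad (t,x)\in(0,\infty)\times\Omega, \tag{1.1}
\end{equation}
with the initial condition
\begin{equation}
u(0)=u_0\in L^2(\Omega). \tag{1.2}
\end{equation}
Throughout, $p>2$, $\Omega\subset\R^n$, $n\ge2$, and
\[
d=\frac{n(p-2)}p,\qquad \theta=\frac{2n}{n(p-2)+2p}.
\]
We assume that
\begin{gather}
\sigma\ge0,\quad \sigma,\ \sigma^{-\theta}\in L^1_{loc}(\R^n),\quad \beta\in L^\infty(\Omega),\quad g\in L^2(\Omega), \tag{1.3}\\
f\in C^2(\R),\quad f(0)=0,\quad \inf f'>-\infty, \tag{1.4}
\end{gather}
and that there is an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$ such that
\begin{equation}
\sigma,g\in C^\infty(\Omega_0),\quad \sigma>0\text{ in }\Omega_0,\quad \beta\text{ is locally constant in }\Omega_0. \tag{1.5}
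\end{equation}
Three problems are treated together.
\begin{itemize}
\item[(C)] \emph{Cauchy problem.} $\Omega=\R^n$, $\beta\ge0$ and $f(\zeta)\zeta\ge0$. Outside some ball, $\beta\ge\beta_0>0$ and $\sigma$, $1/\sigma$, $g$ and the distributional gradient of $\sigma$ are bounded.
\item[(D)] \emph{Dirichlet problem.} $\Omega$ is any bounded open set and $u=0$ on $\partial\Omega$.
\item[(P)] \emph{Periodic problem.} $\Omega=(0,1)^n$, all functions of $x$ are periodic, $\beta\ge0$ and $\liminf_{|\zeta|\to\infty}f(\zeta)/\zeta>0$.
\end{itemize}

Each problem has a compact global attractor $\A\subset L^2(\Omega)$. For (C) this is a case of the theorem of Geredeli and Khanmamedov \cite{GK}, from whom we take the condition $\sigma^{-\theta}\in L^1_{loc}$. The next question is how large $\A$ is. Attractors of nondegenerate reaction-diffusion equations in bounded domains have finite dimension \cite{BV,T}. Efendiev and \^Otani \cite{EO1,EO2} discovered that this fails for the $p$-Laplacian; see \cite{EZ} for the porous medium equation. One therefore studies the Kolmogorov entropy $H_\e(\A)$, the natural logarithm of the least number of closed $\e$-balls of $L^2(\Omega)$ that cover $\A$. Polynomial upper and lower entropy bounds are given in \cite{EO1,EO2}. Recently Kasyanov \cite{Ka} obtained $H_\e(\A)=O(\e^{-d})$ for $\sigma\equiv1$ in a bounded domain. Exact entropy asymptotics are available for linear operators, through their spectra (see, for example, \cite{AB}). We know of no earlier result of this kind for the attractor of a nonlinear degenerate parabolic equation.

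Here we find the exact leading term of $H_\e(\A)$. Let $\K$ be the set of complete trajectories that are bounded in $L^2(\Omega)$, so that $\A=\{u(0):u\in\K\}$. For $u\in\K$, both $u$ and $\nabla u$ are continuous in $\R\times\Omega_0$. For $0<T\le\infty$ define the \emph{flat set} and the \emph{effective diffusion time} by
\begin{gather*}
Z_T(u)=\{x\in\Omega_0:\ \nabla u(t,x)=0\text{ for }-T<t\le0\},\\
\tau_{u,T}(x)=\sigma(x)\int_{-T}^0\exp\Big((p-2)\int_t^0\big(\beta(x)+f'(u(t',x))\big)dt'\Big)dt .
\end{gather*}
We omit $T$ when $T=\infty$, and we put
\[
\W_*=\sup_{u\in\K}\int_{\inte Z(u)}\tau_u^{-\theta}dx,\qquad
\W^*=\sup_{u\in\K}\int_{Z(u)}\tau_u^{-\theta}dx .
\]

\begin{theorem}
There is a constant $\kappa\in(0,\infty)$, depending only on $n$ and $p$, such that under conditions (1.3)--(1.5), for each of the problems (C), (D), (P),
\[
\kappa\,\W_*^{1+d/2}\le\liminf_{\e\to0}\e^dH_\e(\A)\le\limsup_{\e\to0}\e^dH_\e(\A)\le\kappa\,(\W^*)^{1+d/2}<\infty .
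\]
\end{theorem}

The two bounds differ only by the boundaries of the flat sets. In the following situations they coincide and are explicit.

\begin{theorem}[Weyl law]
Assume (1.3)--(1.5).

(i) In any of the three problems, let $f'$ attain its minimum at $a$. Suppose that some equilibrium equals $a$ on an open set $G\subset\Omega$ and that $\nabla g\neq0$ a.e. in $\Omega\setminus G$. Then
\[
\lim_{\e\to0}\e^dH_\e(\A)=\kappa\bigg(\int_G\Big(\frac{(p-2)(-\beta(x)-f'(a))_+}{\sigma(x)}\Big)^{\theta}dx\bigg)^{1+d/2}.
\]

(ii) In problem (P), let $\beta$ and $g$ be constant. Then, with no further condition on $f$,
\[
\lim_{\e\to0}\e^dH_\e(\A)=\kappa\,\tau_f^{-n/p}\Big(\int_\Omega\sigma^{-\theta}dx\Big)^{1+d/2}.
\]
Here $\tau_f\in(0,\infty]$ is the infimum of $\int_{-\infty}^0\exp\big((p-2)\int_t^0(\beta+f'(U))\big)dt$ over the bounded solutions of $U'+\beta U+f(U)=g$ on $\R$.
\end{theorem}

Take $a=0$ and $G=\Omega$ in (i), and let $\lambda>0$. For the equation $u_t=\Delta_pu+\lambda u$, and equally for $u_t=\Delta_pu+\lambda u-u^3$, we get in every bounded open set
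\[
H_\e(\A)\sim\kappa\,((p-2)\lambda)^{n/p}\,|\Omega|^{1+d/2}\,\e^{-d}.
\]
For an example in $\R^n$, let $\sigma=\beta=1$, $f(\zeta)=\zeta(\zeta-3)^2$, $\phi=2\exp(-(|x|^2-1)_+^2)$ and $g=-\Delta_p\phi+\phi+f(\phi)$. Then $g$ is analytic and nonconstant for $|x|>1$, so (i) applies with $a=2$ and $G=B(0,1)$.

At $p=2$ one has $\theta=n/2$, and the integral in (i), without the factor $p-2$, is the one in Weyl's formula for the number of unstable modes. Thus the integrability condition of \cite{GK} is exactly the local finiteness of the Weyl integral.

The constant $\kappa$ is given by the variational formula (3.3), which we do not evaluate in closed form. We also leave open whether $\W_*=\W^*$ for all data.

The lower bound refines the idea of \cite{EO1,EZ} of superposing small solutions with disjoint supports. The main difficulty is the upper bound with the same constant, because a trajectory may have structure on all scales between $\e^{(p-2)/p}$ and $1$. We show that, outside a set of small measure, every point is of one of two types. Near a point of the first type, diffusion has erased almost all the information. Near a point of the second type, the trajectory is close to a rescaled compactly supported solution of $v_t=\Delta_pv$.

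Section 2 collects the basic estimates. In Section 3 we define $\kappa$ and prove the lower bound. Section 4 establishes the alternative just described, and Section 5 contains the upper bound and the proof of Theorem 1.2.

\section{Preliminaries}

We write
\[
s=\frac2{p-2},\qquad \omega=\frac d{d+2}=\frac n{n+2+2s},\qquad r=\e^{1/(1+s)} .
\]
Then $\theta=s\omega$, $sp=2+2s$ and $r^n=\e^d$. The norm of $L^2$ is $\|\cdot\|$, and $H_\e(Y;X)$ is the entropy of $Y$ in $L^2(X)$. We put $Q_0=(-\frac12,\frac12)^n$ and $B_T=B(0,T^2)$. A cube $Q$ has centre $x_Q$, and $kQ$ is its concentric dilate. Constants $C$ may depend on the data and on parameters fixed earlier, but never on $\e$. The field $\ba(\xi)=|\xi|^{p-2}\xi$ satisfies
\begin{equation}
\begin{aligned}
(\ba(\xi+\zeta)-\ba(\xi))\cdot\zeta&\ge C^{-1}(|\xi|+|\zeta|)^{p-2}|\zeta|^2,\\
|\ba(\xi+\zeta)-\ba(\xi)|&\le C(|\xi|+|\zeta|)^{p-2}|\zeta| .
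\end{aligned}\tag{2.1}
\end{equation}

Let $W$ be the closure of $C_0^\infty(\Omega)$, or of the smooth periodic functions in case (P), in the norm $\|w\|+(\int_\Omega\sigma|\nabla w|^p)^{1/p}$. As in \cite{GK}, a solution belongs to $C([0,T];L^2)\cap L^p(0,T;W)\cap W^{1,2}_{loc}(0,T;L^2)$, has $f(u)u\in L^1$, and satisfies (1.1) against test functions from $W\cap L^\infty$.

For (C), the solution semigroup $S(t)$ and its attractor are constructed in \cite{GK}. The same Galerkin construction, applied with the monotone function $f(\zeta)+c\zeta$ for large $c$, gives $S(t)$ for (D) and (P). In these two cases the attractor exists for the usual reasons. An absorbing ball comes from $\|w\|^p\le C\int\sigma|\nabla w|^p$ in (D) and from the condition on $f$ in (P). Moreover, $S(1)$ maps bounded sets to bounded subsets of $W$, and $W\subset L^2(\Omega)$ is compact by (2.4) below.

In all cases $\K$ is translation invariant and compact in $C_{loc}(\R;L^2)$. Fix $c_0>0$ with $\beta+f'\ge-c_0$. Testing with truncations as in \cite[Theorem 3.2]{GK} and using (2.1), we find that the difference $w$ of two solutions satisfies, in the integrated sense,
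\begin{equation}
\frac d{dt}\|w\|^2+C^{-1}\int_\Omega\sigma|\nabla w|^p\le2c_0\|w\|^2 . \tag{2.2}
\end{equation}

We use the following interior estimates; see \cite[Chapters III, V, VIII, IX]{D} and \cite{KM}.
\begin{itemize}
\item[(R)] Let $v_t-\dv(\sigma\ba(\nabla v))=F$ in $(-1,0]\times B(0,1)$, with $\sigma$, $1/\sigma$, $\nabla\sigma$ bounded. If $F\operatorname{sign}v\le C(1+|v|)$, then the subsolutions $v_\pm$ are bounded on each smaller cylinder in terms of these data and $\|v\|_{L^p}$. If $v$ and $F$ are bounded, then $v$ and $\nabla v$ are bounded in $C^\alpha$ on each smaller cylinder in terms of these bounds. The exponent $\alpha\in(0,1)$ depends only on $n$, $p$ and the bounds for $\sigma$.
\end{itemize}
The energy estimate bounds $\int_t^{t+1}\|u\|_W^p$ uniformly for $u\in\K$ and $t\in\R$. Hence, by (R), $u$ and $\nabla u$ are bounded and H\"older continuous on $\R\times\Gamma$, uniformly in $u\in\K$, for every compact $\Gamma\subset\Omega_0$. In particular, convergence in $\K$ implies locally uniform convergence of $u$ and $\nabla u$ in $\R\times\Omega_0$.

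\begin{lemma}
There are $R_0,\beta_1>0$ such that $\beta+f'(u)\ge\beta_1$ in $\Omega\setminus B(0,R_0)$ for all $u\in\K$. There are also numbers $\delta_T$, tending to zero as $T\to\infty$, such that the difference $w$ of any two elements of $\K$ satisfies
\begin{equation}
\|w(t)\|_{L^2(\Omega\setminus B_T)}\le\delta_T\|w(-T-4)\|,\qquad -1\le t\le0 . \tag{2.3}
\end{equation}
\end{lemma}

\begin{proof}
Only (C) needs a proof. By (R), $\nabla u$ is uniformly bounded outside a ball. Since $\A$ is compact in $L^2$, it follows that $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $u\in\K$ and $t$. Now $f'(0)\ge0$. So for large $R_0$ we have $\beta(x)+f'(\zeta)\ge\beta_1:=\beta_0/2$ whenever $|x|\ge R_0$ and $|\zeta|\le\sup_{u,t}|u(t,x)|$.

Let $\varpi(x)=\exp(-\nu\min\{(T^2-|x|)_+,T^2-R_0\})$ with $T^2>R_0$. On the support of $\nabla\varpi$ the gradients are bounded and $|\nabla\varpi|\le\nu\varpi$. Test the equation for $w$ with $\varpi^2$ times the truncations of $w$. For small fixed $\nu>0$, (2.1) gives
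\[
\frac d{dt}\|\varpi w\|^2+\beta_1\|\varpi w\|^2\le Ce^{-2\nu T^2}\|w\|^2 .
\]
Together with (2.2), this yields (2.3) with $\delta_T^2=e^{-\beta_1T}+Ce^{2c_0T-2\nu T^2}$.
\end{proof}

\begin{lemma}
Let $u\in\K$ and $0<T<\infty$. For a.e. $x\in Z_T(u)$, the function $U=u(\cdot,x)$ solves $U'+\beta(x)U+f(U)=g(x)$ on $[-T,0]$, and all derivatives of $g$ of positive order vanish at $x$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(\R\times\Omega_0)$ and $z=u(\cdot,\cdot+h)-u$. Near the support of $\varphi$, the functions $u$, $\sigma$ and $F=g-\beta u-f(u)$ are Lipschitz in $x$. Testing the equation for $z$ with $\varphi^2z$ and using (2.1), we get
\[
\iint\varphi^2(|\nabla u|+|\nabla z|)^{p-2}|\nabla z|^2\le C|h|^2 .
\]
Since $\nabla u$ is locally bounded, this implies $\ba(\nabla u)\in L^2_{loc}(\R;H^1_{loc}(\Omega_0))$. The derivatives of a Sobolev function vanish a.e. on its zero set. Hence $u_t=F$ a.e. in $(-T,0)\times Z_T(u)$, which is the first claim.

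The $C^1$ function $u(0,x)-u(-T,x)-\int_{-T}^0F(t,x)dt$ therefore vanishes a.e. on $Z_T(u)$, and its gradient there is $-T\nabla g$. So $\nabla g=0$ a.e. on $Z_T(u)$. The higher derivatives vanish by induction.
\end{proof}

The next lemma uses the approximation method of Birman and Solomyak \cite{BS} with Rozenblum's choice of cubes \cite{Ro}.

\begin{lemma}
Let $B$ be a ball and $M,\delta>0$. Let $Y_\e$ be the set of $w\in W$ with $\|w\|^2+\int_\Omega\sigma|\nabla w|^p\le M^2\e^2$. There are $C,\eta_0>0$ such that, for small $\e$,
\[
H_{\delta\e}(Y_\e;\Omega\cap B)\le C\e^{-d},\qquad H_{\delta\e}(Y_\e;X)\le\delta\e^{-d}
\]
for every measurable $X\subset\Omega\cap B$ with $|X|\le\eta_0$.
\end{lemma}

\begin{proof}
Extend $w$ by zero in case (D) and periodically in case (P). Put $\mathcal J(X)=\int_X(1+\sigma^{-\theta})$, and let $w_Q$ be the mean of $w$ over a cube $Q$. The Sobolev--Poincar\'e and H\"older inequalities give
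\[
\|w-w_Q\|^2_{L^2(Q)}\le C\|\nabla w\|^2_{L^{\frac{2n}{n+2}}(Q)}\le C\mathcal J(Q)^{1+\frac2n-\frac2p}\Big(\int_Q\sigma|\nabla w|^p\Big)^{2/p}.
\]
Let $\nu\in(0,1)$. Each point of $B$ is the centre of a cube with $\mathcal J(Q)=\nu r^n$, and these cubes lie in $2B$ for small $\e$. Besicovitch's theorem selects from them a cover $Q_1,\dots,Q_m$ of $B$ with multiplicity at most $C_n$. Thus $m\le C_n\mathcal J(2B)/(\nu r^n)$. Let $\Pi w=w_{Q_i}$ on $Q_i\setminus\bigcup_{j<i}Q_j$. By H\"older's inequality for sums,
\begin{equation}
\|w-\Pi w\|_{L^2(B)}^2\le C\nu^{2/n}r^2\Big(\int_{2B}\sigma|\nabla w|^p\Big)^{2/p}, \tag{2.4}
\end{equation}
with $C$ independent of $\nu$. Since $r^2\e^{4/p}=\e^2$, we can fix $\nu$ so that this is at most $(\delta\e/3)^2$ on $Y_\e$. Also $\sum|Q_i|w_{Q_i}^2\le C\e^2$. So $\Pi Y_\e$ lies in a ball of radius $C\e$ in a space of dimension at most $m$, and the first bound follows.

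The cubes with $|Q_i\cap X|\le\sqrt{\eta_0}|Q_i|$ contribute at most $C\sqrt{\eta_0}\e^2$ to $\|\Pi w\|^2_{L^2(X)}$. The union $X'$ of the other cubes has measure at most $C_n\sqrt{\eta_0}$, and their number is at most $C_n\mathcal J(X')/(\nu r^n)$. The second bound now follows from the absolute continuity of $\mathcal J$ on $2B$.
\end{proof}

\begin{remark}
The following selection of a common time is taken from \cite{Ka}. Let $u^*\in\K$ and $\delta\in(0,1]$, and consider finitely many $u\in\K$ with $\|(u-u^*)(-T-4)\|\le M_0\e$. Integrate (2.2), sum over $u$ and apply Chebyshev's inequality. This gives a constant $M=M(M_0,T,\delta)$ and a time $t\in[-\delta,0]$ such that at least half of these trajectories satisfy
\begin{equation}
\sup_{[-T-4,0]}\|u-u^*\|^2+\int_\Omega\sigma|\nabla(u-u^*)(t)|^p\le M^2\e^2 . \tag{2.5}
\end{equation}
\end{remark}

\begin{lemma}
$H_\e(\A)\le C\e^{-d}$ for all $\e>0$.
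\end{lemma}

\begin{proof}
Let $N(\e)$ be the largest number of points of $\A$ with mutual distances greater than $\e$. Extend $N(\e)$ such points to elements of $\K$, and fix $T$ with $\delta_T\le e^{-c_0}/8$. At time $-T-4$, at least $N(\e)/N(2\e)$ of these trajectories lie in one ball of radius $2\e$. Let $u^*$ be one of them. Half of them satisfy (2.5) at a common time $t\in[-1,0]$. By (2.2) and (2.3), their mutual distances in $L^2(\Omega\cap B_T)$ at that time exceed $e^{-c_0}\e/2$. Lemma 2.3 gives $N(\e)\le2N(2\e)\exp(C\e^{-d})$ for small $\e$. Iterating this and using the compactness of $\A$, we obtain the claim.
\end{proof}

\section{The constant $\kappa$ and the lower estimate}

\begin{definition}
A \emph{cell solution} is a solution of $v_t=\Delta_pv$ in $[0,1]\times\R^n$ which has a Lipschitz initial value and vanishes for $x$ outside a compact subset of $Q_0$. We denote by $E\subset L^2(Q_0)$ the set of the final values $v(1)$ of all cell solutions.
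\end{definition}

By comparison with translates, the Lipschitz constant of a cell solution does not increase in time. If $0\le\chi\in C_0^\infty$ and $\sigma$ is smooth near the support of $\chi$, then
\begin{equation}
|\dv(\sigma\ba(\nabla\chi^{2+s}))|\le C\chi^{2+s}. \tag{3.1}
\end{equation}
So $\pm\delta(1+t)\chi^{2+s}$ are barriers for $v_t=\Delta_pv$ on $[0,1]$ when $\delta$ is small. It follows that an initial value supported in $(1-\eta)Q_0$ generates a cell solution if its Lipschitz constant is small in terms of $\eta$.

For a cube $Q$ of side $\ell$ and a number $\tau_Q>0$, put
\[
(\Theta_Q\psi)(x)=\ell^{1+s}\tau_Q^{-s/2}\psi\big((x-x_Q)/\ell\big)\quad\text{in }Q,
\]
and $\Theta_Q\psi=0$ elsewhere. Then
\begin{equation}
\|\Theta_Q\psi\|^2=h_Q\|\psi\|^2,\qquad h_Q=\ell^{n+2+2s}\tau_Q^{-s},\qquad h_Q^\omega=|Q|\tau_Q^{-\theta}. \tag{3.2}
\end{equation}
For $\lambda>0$ and a finitely supported probability measure $\mu$ on $E$, let
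\[
P(\mu,\lambda)=-\ln\sup_{y\in L^2(Q_0)}\int e^{-\lambda\|\psi-y\|^2}d\mu(\psi).
\]
We define
\begin{equation}
\kappa_0=\sup_{\mu,\lambda}\lambda^{-\omega}P(\mu,\lambda),\qquad
\kappa=\sup_{\lambda>0}(\kappa_0\lambda^\omega-\lambda)=\frac2d(\omega\kappa_0)^{1+d/2}. \tag{3.3}
\end{equation}
By scaling, for every $\W\ge0$,
\begin{equation}
\sup_{\lambda>0}(\kappa_0\W\lambda^\omega-\lambda\e^2)=\kappa\W^{1+d/2}\e^{-d}. \tag{3.4}
\end{equation}

\begin{lemma}
$E$ is relatively compact and $0<\kappa<\infty$.
\end{lemma}

\begin{proof}
If $v$ is a cell solution, then $e^{t/(p-2)}v(e^t)$, $t\le0$, is a bounded solution of the Dirichlet problem for $u_t=\Delta_pu+u/(p-2)$ in $Q_0$. So $E$ lies in the attractor of that problem, and $H_\e(E)\le C\e^{-d}$ by Lemma 2.4. Hence some $\e$-ball has $\mu$-measure at least $\exp(-C\e^{-d})$. This gives $P(\mu,\lambda)\le\inf_\e(C\e^{-d}+\lambda\e^2)\le C\lambda^\omega$.

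On the other hand, $0\in E$, and by conservation of mass $E$ also has a nonzero element. If $\mu$ is uniform on two distinct points, then $P(\mu,\lambda)>0$.
\end{proof}

The next lemma adapts the random coding argument of rate distortion theory \cite{Be}. For $\delta\in(0,1)$ put $\kappa_\delta=\sup_{\lambda>0}((\kappa_0+\delta)\lambda^\omega-(1-\delta)\lambda)$. Then $\kappa_\delta\to\kappa$ as $\delta\to0$.

\begin{lemma}
For each $\delta\in(0,1)$ there is $C_\delta$ with the following property. Consider $m$ disjoint cubes $Q$ and numbers $\tau_Q$ with $h_Q\le\e^2/C_\delta$. If $Y$ is a finite nonempty set of functions of the form $\sum_Q\Theta_Q\psi_Q$ with $\psi_Q\in E$, then
\[
H_{(1+\delta)\e}(Y)\le\kappa_\delta\Big(\sum_Q|Q|\tau_Q^{-\theta}\Big)^{1+d/2}\e^{-d}+C_\delta m+\ln(2+2\ln\#Y).
\]
\end{lemma}

\begin{proof}
The closed convex hull $\widehat E$ of $E$ is compact. For $k\in\mathbb N$, apply the minimax theorem to the continuous kernel $e^{-k\|\psi-y\|^2}$ on $\overline E\times\widehat E$. The supremum in the definition of $P$ can be restricted to $\widehat E$, and finitely supported measures on $E$ are weakly dense among the probability measures on $\overline E$. So there is a probability measure $\nu_k$ on $\widehat E$ with
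\[
\int e^{-k\|\psi-y\|^2}d\nu_k(y)\ge e^{-\kappa_0k^\omega}\qquad\text{for all }\psi\in E .
\]
Let $\nu=\sum_k\nu_k/(k(k+1))$. Using the term $k=\lfloor\lambda\rfloor+1$, we get
\[
-\ln\int e^{-\lambda\|\psi-y\|^2}d\nu(y)\le(\kappa_0+\delta)\lambda^\omega+C_\delta\qquad(\psi\in E,\ \lambda\ge0).
\]

Let $\mathbf P$ be the law of independent variables $y_Q$, each with distribution $\nu$. Fix an element of $Y$. Its squared distance from $\sum\Theta_Qy_Q$ is $D=\sum h_Q\|\psi_Q-y_Q\|^2$. With $\W=\sum|Q|\tau_Q^{-\theta}$, (3.2) gives
\begin{equation}
\Phi(\lambda):=-\ln\int e^{-\lambda D}d\mathbf P\le(\kappa_0+\delta)\W\lambda^\omega+C_\delta m . \tag{3.5}
\end{equation}
Under the product measure $\mathbf P_\lambda=e^{\Phi(\lambda)-\lambda D}\mathbf P$, the variable $D$ has mean $\Phi'(\lambda)$ and variance at most $C\Phi'(\lambda)\max h_Q$. If $C_\delta$ is large and $\Phi'(\lambda)\le\e^2$, Chebyshev's inequality shows that $|D-\Phi'(\lambda)|\le\delta\e^2$ with $\mathbf P_\lambda$-probability at least $1/2$.

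If $\Phi'(0)\le\e^2$, take $\lambda=0$. Otherwise take $\lambda$ with $\Phi'(\lambda)=\e^2$, which exists because $\Phi$ is sublinear. In both cases
\[
\mathbf P\{D\le(1+\delta)\e^2\}\ge\tfrac12e^{(1-\delta)\lambda\e^2-\Phi(\lambda)}
\ge\varrho:=\tfrac12\exp\big(-\kappa_\delta\W^{1+d/2}\e^{-d}-C_\delta m\big).
\]
Take $k=\lfloor\varrho^{-1}\ln\#Y\rfloor+1$ independent samples of $\sum\Theta_Qy_Q$ as centres of balls of radius $(1+\delta)\e$. These balls fail to cover $Y$ with probability at most $\#Y\,e^{-k\varrho}<1$.
\end{proof}

\begin{theorem}
$\liminf_{\e\to0}\e^dH_\e(\A)\ge\kappa\W_*^{1+d/2}$.
\end{theorem}

\begin{proof}
Fix $u\in\K$. The function $\tau_u/\sigma$ is locally constant in $\inte Z(u)$, so the set $\{x\in\inte Z(u):\tau_u(x)<\infty\}$ is open. Choose finitely many balls $D_i\Subset D_i'$ such that the closures of the $D_i'$ are disjoint and lie in this set. Put $\tau_i=\sup_{D_i}\tau_u$.

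In $D_i'$ and for $t\le0$, we have $u(t,x)=U(t)$. Here $\beta$ and $g$ are constant and $U'+\beta U+f(U)=g$. Put
\[
m(t)=\exp\int_t^0(\beta+f'(U)),\qquad I=\int_{-\infty}^0m^{p-2}dt<\infty .
\]
The function $m$ is bounded and integrable on $(-\infty,0]$. Indeed, if $U$ is constant, then $m$ is an exponential, which decays because $I<\infty$. Otherwise $U$ is bounded and strictly monotone, and $m=U'/U'(0)$.

Fix $\mu$ as above, $\lambda_0>0$ and $\varsigma>0$, and let $\lambda=\varsigma\e^{-2-d}$. For each point of the support of $\mu$, fix a cell solution with that final value. Define $\ell_i$ by $\lambda\ell_i^{n+2+2s}\tau_i^{-s}=\lambda_0$, so that $\ell_i$ is a constant multiple of $r$. Place in $D_i$
\[
(1+o(1))|D_i|\ell_i^{-n}=(1+o(1))(\varsigma/\lambda_0)^\omega|D_i|\tau_i^{-\theta}\e^{-d}
\]
disjoint cubes $Q$ of side $\ell_i$, and let $\tau_Q=\sigma(x_Q)I\le\tau_i$. Assign to each $Q$ one of the fixed cell solutions, $v_Q$, and set in $D_i'$
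\[
V(t)=\sum_Q\Theta_Q\,v_Q\Big(I^{-1}\int_{-\infty}^tm^{p-2}\Big).
\]
Then $|V|\le C_1\e$, $|\nabla V|^p\le C\e^2$, and $V_t=m^{p-2}\sigma(x_Q)\Delta_pV$ in $Q$.

We claim that $\dist(u(0)+V(0),\A)=o(\e)$, uniformly over the assignments. The function $U+mh$ solves (1.1) in $D_i'$ if
\begin{equation}
h_t-m^{p-2}\dv(\sigma\ba(\nabla h))+N(t,h)=0, \tag{3.6}
\end{equation}
where $N(t,h)=m^{-1}\big(f(U+mh)-f(U)-f'(U)mh\big)$. For $|h|\le1$, the function $N$ is Lipschitz in $h$ and $|N|\le Cmh^2$. Truncate $N$ outside this range. Solve (3.6) in $(-T,0]\times D_i'$ with zero boundary values and $h(-T)=V(-T)$.

Let $\chi\in C_0^\infty(D_i')$ satisfy $0\le\chi\le1$ and $\chi=1$ on $D_i$. Let $A$ increase from $1$ to $2$ on $(-\infty,0]$, with $A'$ proportional to $m^{p-2}+m$. By (3.1), the functions $\pm C_1\e A(t)\chi^{2+s}$ are a supersolution and a subsolution of (3.6) for small $\e$, independently of $T$. Hence $|h|\le2C_1\e\chi^{2+s}$. So adding the functions $mh$ to $u$ produces a solution $\widetilde u$ of (1.1) on $[-T,0]\times\Omega$.

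Since $|\sigma-\sigma(x_Q)|\le Cr$ in $Q$, testing with $h-V$ and using (2.1) and Young's inequality gives
\[
\frac d{dt}\|h-V\|^2\le C\e^2\big(r\,m^{p-2}+\e m\big).
\]
Thus $\|\widetilde u(0)-u(0)-V(0)\|\le C\e\sqrt{r+\e}$ for every $T$. The values $\widetilde u(-T)$ stay in a bounded set, so $\dist(\widetilde u(0),\A)\to0$ as $T\to\infty$. This proves the claim.

Consequently $e^{H_\e(\A)}$ balls of radius $\e'=(1+o(1))\e$ cover all the functions $u(0)+V(0)$. Now choose the $v_Q(1)$ independently with law $\mu$. Since $\lambda h_Q\ge\lambda_0$, the exponential Markov inequality shows that each ball has probability at most $\exp(\lambda\e'^2-\#\{Q\}\,P(\mu,\lambda_0))$. Therefore
\[
\liminf_{\e\to0}\e^dH_\e(\A)\ge\varsigma^\omega\lambda_0^{-\omega}P(\mu,\lambda_0)\sum_i|D_i|\tau_i^{-\theta}-\varsigma .
\]
By Vitali's covering theorem, the sum can be made arbitrarily close to $\int_{\inte Z(u)}\tau_u^{-\theta}$. Take the supremum over $\mu$, $\lambda_0$, $\varsigma$ and $u$, and use (3.4).
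\end{proof}

\section{Active cubes and flat points}

In this section we fix $T\ge1$ and a compact set $\Gamma\subset\Omega_0$. Let $\alpha$ be the exponent that (R) gives near $\Gamma$. A \emph{dyadic cube} is a cube of the grid $Lr\mathbb Z^n$ with $L\in\{1,2,4,\dots\}$, and we call $L$ its \emph{size}. Only dyadic cubes with $5Q\subset\Gamma$ are considered. The exponent $\gamma\in(0,1)$ below is fixed in Lemma 4.1.

\begin{definition}
Let $Q$ be a dyadic cube of side $\ell=Lr$, and put $\Xi_u(t,\xi)=\ell^{-s}\nabla u(t,x_Q+\ell\xi)$. We call $Q$ \emph{active} for $u\in\K$ if there is $t_1\in L^{-\gamma}\mathbb Z\cap[-T-3,0)$ such that
\[
\|\Xi_u\|_{C^\alpha([t_1,0]\times5Q_0)}\le L^\gamma,\qquad
|\Xi_u|\ge L^{-\gamma}\ \text{ on }[t_1,t_1+L^{-\gamma}]\times5Q_0 .
\]
\end{definition}

In Section 3, a cube of size $L$ carried entropy of order $L^n$. An active cube carries much less, even if the equation degenerates in it after the time $t_1+L^{-\gamma}$.

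\begin{lemma}
If $\gamma$ is small enough, the following holds for all large $L$. Let $Q$ have size $L$ and let $u^*\in\K$. Consider the trajectories $u\in\K$ for which $Q$ is active and
\[
\int_{-T-3}^0\int_{5Q}|u-u^*|^2\le L^\gamma|Q|\e^2 .
\]
They can be divided into at most $e^L$ classes so that any $u,u'$ in the same class satisfy $\int_Q|u(0)-u'(0)|^2\le L^{-\gamma}|Q|\e^2$.
\end{lemma}

\begin{proof}
Let $\delta=L^{-k\gamma}$ with $k=p+3/(p-2)$. In this proof the constants do not depend on $\gamma$ or $L$. For two such trajectories, $z=(u-u')/\e$ satisfies, in the variables $(t,\xi)$,
\begin{equation}
z_t=\dv(\mathsf A\nabla z)-bz,\qquad |b|\le C,\qquad \int_{-T-3}^0\int_{5Q_0}z^2\le4L^\gamma . \tag{4.1}
\end{equation}
Here $\mathsf A=\sigma\int_0^1D\ba(\vartheta\Xi_u+(1-\vartheta)\Xi_{u'})d\vartheta$ is symmetric, and its eigenvalues are comparable to $(|\Xi_u|+|\Xi_{u'}|)^{p-2}$.

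First we sort the trajectories by $t_1$ and by the rounded values of $\Xi_u$ on a net of mesh $\delta^{3/\alpha}$. This gives at most $\exp(\delta^{-C})$ groups. In each group the fields $\Xi_u$ differ by at most $\delta$ on $[t_1,0]\times5Q_0$. Fix a group and a member $u^0$ of it. Put $t_2=t_1+L^{-\gamma}$ and
\[
\Sigma=\{(t,\xi)\in[t_2,0]\times3Q_0:\ |\Xi_{u^0}(t,\xi)|\ge\delta\}.
\]

Let $(t,\xi)\in\Sigma$ and $h=|\Xi_{u^0}(t,\xi)|\in[\delta,\delta^{-1}]$. On $[t-\delta^{3/\alpha},t]\times B(\xi,\delta^{3/\alpha})$, every $u$ in the group satisfies $h/2\le|\Xi_u|+|\Xi_{u^0}|\le4h$. After time is multiplied by $h^{p-2}$, equation (4.1) for $w=(u-u^0)/\e$ is uniformly parabolic there, with fixed ellipticity constants. We apply the local boundedness and H\"older estimates of De Giorgi, Nash and Moser \cite[Chapter III]{LSU} on a subcylinder of radius $\delta^C$. They bound $w$ by $\delta^{-C}$ in $C^{\alpha'}(\Sigma)$, for a fixed $\alpha'>0$. Rounding $w$ on a net in $\Sigma$, we divide the group into at most $\exp(\delta^{-C})$ classes, in each of which $|z|\le\delta$ on $\Sigma$.

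Let $u,u'$ be in one class. Test (4.1) with $\varphi^2z$, where $\varphi\in C_0^\infty(3Q_0)$ equals $1$ on $Q_0$, and apply Gronwall's lemma on $[t_2,0]$. Note that $\{t_2\}\times3Q_0\subset\Sigma$, and that $|\Xi_u|+|\Xi_{u'}|\le4\delta$ outside $\Sigma$. We obtain
\begin{align*}
\int_{Q_0}z(0)^2&\le C\int_{3Q_0}z(t_2)^2+C\int_{t_2}^0\int_{3Q_0}(|\Xi_u|+|\Xi_{u'}|)^{p-2}z^2\\
&\le C\delta^2L^{\gamma(p-2)}+C\delta^{p-2}L^\gamma\le CL^{-2\gamma}.
\end{align*}
Finally, choose $\gamma$ so small that the total number $\exp(2L^{Ck\gamma})$ of classes is at most $e^L$ for large $L$.
\end{proof}

Let $K\subset\inte\Gamma$ be a compact set on which all derivatives of $g$ of positive order vanish. Fix $R_*\in(0,1)$ with $\overline{B(x,R_*)}\subset\Gamma$ for all $x\in K$. By Taylor's formula,
\begin{equation}
|g(y)-g(x)|\le C|y-x|^{2+s}\qquad(x\in K,\ |y-x|\le R_*). \tag{4.2}
\end{equation}
Put $R_j=2^jr$ for $j\ge1$, and let $j_*$ be the largest $j$ with $R_j\le R_*$.

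\begin{lemma}
Let $q,\eta\in(0,1)$. There are a power of two $c\le2^{-n}$ and an integer $N'$ such that the following holds for all large $j_1$, all $\e$ with $j_*>j_1$, and all $u\in\K$. Outside a set of measure at most $\eta$, each $x\in K$ has one of these properties:
\begin{itemize}
\item[(a)] $x$ lies in an active cube of size at least $c2^{j_1}$;
\item[(b)] for all $j\in[j_1,j_*]$, with at most $N'$ exceptions,
\begin{equation}
|\nabla u|^{p-2}\le qR_j^2\quad\text{on }[-T,0]\times B(x,R_j). \tag{4.3}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma'=\gamma/(2+s)$ and $T_j=T+2-2^{-\gamma'j}$. For $x\in K$ define
\[
\G_j=R_j^{-2}\max\{(t+T_j)|\nabla u(t,y)|^{p-2}:\ -T_j\le t\le0,\ |y-x|\le R_j\}.
\]
Then $\G_{j-1}\le4\G_j$, and $\G_{j_*}\le C_0$ for a fixed $C_0\ge1$. The inequality $\G_j\le q$ implies (4.3). Call $j\in(j_1,j_*]$ \emph{critical} for $x$ if $\G_{j-1}>\max\{q,\G_j/2\}$.

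\emph{Step 1: a critical index produces an active cube.} Let $j$ be critical, and let the maximum in $\G_{j-1}$ be attained at $(t_0,y_0)$. Put $h_0=|\nabla u(t_0,y_0)|$ and $\varsigma=t_0+T_{j-1}>0$. Since $\G_j\le2\G_{j-1}$,
\[
(t+T_j)|\nabla u|^{p-2}\le8\varsigma h_0^{p-2}\quad\text{on }[-T_j,0]\times B(x,R_j).
\]
At the point $(t_0,y_0)$ this gives $7\varsigma\ge T_j-T_{j-1}$. It also shows that $|\nabla u|\le h$ on $[t_0-\varsigma/2,0]\times B(x,R_j)$, where $h^{p-2}=16(T+2)h_0^{p-2}/q$. The corresponding intrinsic time is
\begin{equation}
\vartheta:=R_j^2h^{2-p}=\frac{q\varsigma}{4(T+2)\G_{j-1}}\le\min\{1,\varsigma/2\}. \tag{4.4}
\end{equation}
In particular $h=R_j^s\vartheta^{-s/2}\ge R_j^s$. So, by (4.2), the function $F=g-\beta u-f(u)$ satisfies $|F(t,y)-F(t,x)|\le ChR_j$ on the last cylinder.

For $t'\in[t_0,0]$, rescale $[t'-\vartheta,t']\times B(x,R_j)$ to the unit cylinder and consider $(u-k(t))/(hR_j)$, where $k'(t)=F(t,x)$. This function solves an equation as in (R), with bounded right-hand side, and its gradient is at most $1$. Testing with a fixed cutoff shows that its weighted mean changes by at most $C$. Hence it is bounded for a suitable choice of the constant in $k$. By (R),
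\begin{equation}
|\nabla u(t,y)-\nabla u(t',y')|\le Ch\Big(\frac{|y-y'|}{R_j}+\frac{|t-t'|}\vartheta\Big)^\alpha \tag{4.5}
\end{equation}
on $[t_0-\vartheta/2,0]\times B(x,3R_j/4)$.

The ratio $h/h_0$ is fixed. So there is a power of two $c\le2^{-n}$, depending only on $q$, $T$, $\Gamma$, $K$ and the data, with the following property. The dyadic cube $Q\ni y_0$ of size $L=c2^j$ satisfies $5Q\subset B(x,3R_j/4)$, and
\[
|\nabla u|\ge h_0/2\quad\text{on }[t_0-c\vartheta,t_0]\times5Q .
\]
In particular $|\Xi_u|\ge C^{-1}$ there.

Suppose in addition that $\G_{j-1}\le\Lambda$. Then (4.4) and $7\varsigma\ge T_j-T_{j-1}$ give $\vartheta\ge C_\Lambda^{-1}2^{-\gamma'j}$. By (4.5),
\[
\|\Xi_u\|_{C^\alpha([t_0-c\vartheta,0]\times5Q_0)}\le C\vartheta^{-1-s/2}\le C_\Lambda L^{\gamma/2}.
\]
If $j_1$ is large in terms of $\Lambda$, then also $c\vartheta\ge2L^{-\gamma}$, and $Q$ is active. It is essential that $c$ does not depend on $\Lambda$.

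\emph{Step 2: few points have many critical indices.} Fix an integer $N$ and take $\Lambda=4^NC_0$. The $N$ largest critical indices of any point satisfy $\G_{j-1}\le\Lambda$. Let $K_1$ be the compact set obtained by removing from $K$ the interiors of all active cubes of size at least $c2^{j_1}$. We may assume that $K_1\ne\emptyset$. Consider the Marcinkiewicz integral (see \cite[Chapter I]{St})
\[
I(x)=\int_\Gamma\frac{\dist(y,K_1)}{|x-y|^{n+1}}\,dy .
\]
By Fubini's theorem, $\int_{K_1}I\le C_n|\Gamma|$.

Let $x\in K_1$ have at least $N$ critical indices. For $N$ of these indices, Step 1 gives a cube $Q\subset B(x,R_j)$ of side $cR_j$ whose interior misses $K_1$. On $\frac12Q$ we have $cR_j/4\le\dist(y,K_1)\le|x-y|\le R_j$. Thus the cubes $\frac12Q$ have bounded overlap, and each contributes a fixed positive amount to $I(x)$. Hence $I(x)\ge N/C$, with $C$ depending only on $n$ and $c$. We fix $N$ so large that these points have measure at most $\eta$.

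\emph{Step 3.} Let $x$ have fewer than $N$ critical indices, and put $n_j=\lceil\log_2^+(\G_j/q)\rceil$. If $j$ is critical, then $n_{j-1}\le n_j+2$. Otherwise $n_{j-1}\le(n_j-1)_+$. Therefore $n_j>0$ for at most $N'=\lceil\log_2(C_0/q)\rceil+3N+1$ indices, and (b) holds.
\end{proof}

\section{The upper estimate}

We first estimate the entropy of a family of trajectories that stay within $O(\e)$ of each other.

\begin{lemma}
Let $T,M\ge1$, let $B$ be an open ball, and let $\e\to0$ along a sequence. Let $u^*_\e\to\bar u$ in $\K$. Let $\mathcal C_\e\subset\K$ be finite sets with $\ln\#\mathcal C_\e=O(\e^{-d})$, whose members satisfy
\[
\sup_{[-T-3,0]}\|u-u^*_\e\|^2+\int_\Omega\sigma|\nabla(u-u_\e^*)(0)|^p\le M^2\e^2 .
\]
Put $\W=\int_{Z_T(\bar u)\cap B}\tau_{\bar u,T}^{-\theta}$. Then
\[
\limsup\e^dH_\e\big(\{u(0):u\in\mathcal C_\e\};\Omega\cap B\big)\le\kappa\W^{1+d/2}.
\]
\end{lemma}

\begin{proof}
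Fix $\delta\in(0,1)$. We shall choose, in this order, a small power of two $\eta$, compact sets $K,K',\Gamma$, a small $q$, and large integers $j_1$ and $J$. None of them depends on $\e$. All the terms $o(1)$ below are uniform in $u\in\mathcal C_\e$ and in the cubes.

\emph{Step 1: good points.} By Lemma 2.2 there are compact sets $K\subset Z_T(\bar u)\cap B$ and $K'\subset(\Omega_0\cap B)\setminus Z_T(\bar u)$ such that all derivatives of $g$ of positive order vanish on $K$ and $|(\Omega\cap B)\setminus(K\cup K')|\le\eta$. Let $\Gamma\subset\Omega_0\cap B$ be a compact neighbourhood of $K\cup K'$. The members of $\mathcal C_\e$ and their gradients converge to $\bar u$ and $\nabla\bar u$ uniformly on $[-T-3,0]\times\Gamma$.

By compactness, each point of $K'$ has a neighbourhood of fixed radius on which $|\nabla\bar u|\ge C^{-1}$ during a subinterval of $[-T,0]$ of fixed length. Hence, for small $\e$, the set $K'$ is covered by active cubes whose sizes are of order $1/r$.

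Apply Lemma 4.2 to $K$, and put $L_1=c2^{j_1}$. Fix $u\in\mathcal C_\e$. For an integer $j_0$ consider the condition
\begin{equation}
\text{(4.3) holds for all } j\in[j_0-J,\,j_0+n]. \tag{5.1}
\end{equation}
Let $j_0$ run over $\lceil N'(J+n+1)|B|/\eta\rceil$ consecutive integers starting from $j_1+J$. A point with property (b) violates (5.1) for at most $N'(J+n+1)$ of them. So we can choose $j_0=j_0(u)$ in this range such that the points with property (b) that violate (5.1) have measure at most $\eta$.

Call $x\in K$ \emph{good} if it satisfies (b) and (5.1) and lies in $(1-4\eta)Q$ for a dyadic cube $Q$ of side $\ell=R_{j_0}$. Call $Q$ \emph{flat} in that case. Outside a set of measure $(3+4n|B|)\eta$, each point of $\Omega\cap B$ is good or lies in an active cube of size at least $L_1$.

\emph{Step 2: approximation by a cell solution.} Let $Q$ be flat and let $x_0\in Q$ be a good point. Put
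\[
b(t)=\beta(x_Q)+f'(\bar u(t,x_Q)),\qquad m(t)=\exp\int_t^0b,\qquad \tau_Q=\tau_{\bar u,T}(x_Q).
\]
By (5.1), $|\nabla u|^{p-2}\le4^nq\ell^2$ on $[-T,0]\times Q$. Together with (4.2), this gives, for $F=g-\beta u-f(u)$ and $y\in Q$,
\[
F(t,y)=F(t,x_0)-b(t)\big(u(t,y)-u(t,x_0)\big)+o(1)\ell^{1+s}.
\]
Let $k$ solve $k'+bk=F(t,x_0)+bu(t,x_0)$ with $k(-T)=u(-T,x_0)$, and set
\[
\hat u(\hat t,\xi)=\frac{\tau_Q^{s/2}\,\big(u(t,x_Q+\ell\xi)-k(t)\big)}{\ell^{1+s}m(t)},\qquad
\hat t=\frac{\sigma(x_Q)}{\tau_Q}\int_{-T}^tm^{p-2}.
\]
Then, with errors that are uniformly small,
\begin{equation}
\hat u_{\hat t}-\dv\big((1+o(1))\ba(\nabla\hat u)\big)=o(1),\qquad|\nabla\hat u|^{p-2}\le C_1q\qquad\text{in }[0,1]\times Q_0 . \tag{5.2}
\end{equation}
Here $C_1$ depends only on $T$, $\Gamma$ and the data. Since $\hat u(0)$ vanishes at one point, testing (5.2) with a fixed cutoff also gives $|\hat u|\le Cq^{s/2}+o(1)$.

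Let $\chi\in C_0^\infty((1-\eta)Q_0)$ equal $1$ on $(1-2\eta)Q_0$. For small $q$, the initial value $\chi\hat u(0)$ generates a cell solution $v_Q$. Put $z=v_Q-\hat u$. Let $\xi$ correspond to any good point of $Q$, and for $\rho\le\eta$ define
\[
\E(\rho)=\rho^{-n-2-2s}\Big(\sup_{[0,1]}\int_{B(\xi,\rho)}z^2+\int_0^1\int_{B(\xi,\rho)}|\nabla z|^p\Big).
\]
Note that $z(0)=0$ in $B(\xi,\eta)$. We estimate $\E$ by a local energy argument of the kind used in \cite{ADS}.

Let $\rho=2^{j-j_0}\le\eta$, and suppose that (4.3) holds for $j$ at this good point. Then $|\nabla\hat u|^{p-2}\le C_1q\rho^2$ in $B(\xi,\rho)$. Test the equation for $z$ with $\varphi^pz$, where $\varphi$ is a cutoff between $B(\xi,\rho/2)$ and $B(\xi,\rho)$. By (2.1) and Young's inequality,
\[
\E(\rho/2)\le C\rho^{-n-2-2s}\int_0^1\int_{B(\xi,\rho)}\big(C_1qz^2+\rho^{-p}|z|^p\big)+o(1).
\]
On the unit ball, Ehrling's inequality gives $\int|z|^p\le\nu\int|\nabla z|^p+C_\nu(\int z^2)^{p/2}$ for every $\nu>0$. Applying it to $\rho^{-1-s}z(\hat t,\xi+\rho\,\cdot)$, we find
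\[
\E(\rho/2)\le\Big(CC_1q+\tfrac14+C\E(\rho)^{(p-2)/2}\Big)\E(\rho)+o(1),
\]
with $C=C(n,p)$. So there is $\E_0=\E_0(n,p)>0$ such that, for small $q$,
\begin{equation}
\E(\rho)\le\E_0\quad\Longrightarrow\quad\E(\rho/2)\le\tfrac12\E(\rho)+o(1). \tag{5.3}
\end{equation}
For the exceptional indices $j$ we use the trivial bound $\E(\rho/2)\le2^{n+2+2s}\E(\rho)$.

Since $|z|+|\nabla z|\le C_\eta q^{s/2}+o(1)$, we can fix $q$ so small that also $\E(\eta)\le\E_0$ for small $\e$. By (5.1) and (5.3), $\E(2^{-J})\le2^{-J}\E_0/\eta+o(1)$. At most $N'$ of the remaining indices are exceptional, and the number of steps is bounded independently of $\e$. Hence, for large $J$, the quantity $\E$ stays below $\E_0$ down to the index $j_1$, and
\[
\E(2^{j_1-j_0})\le2^{(n+2+2s)N'-J}\E_0/\eta+o(1).
\]

Let $Q'\subset Q$ be a dyadic cube of size $L_1$ that contains a good point $x$. Then $Q'\subset B(x,R_{j_1})$. Returning to the original variables and writing $k_Q=k(0)$, we obtain
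\begin{equation}
\int_{Q'}|u(0)-k_Q-\Theta_Qv_Q(1)|^2\le CR_{j_1}^{n+2+2s}\E(2^{j_1-j_0})\le\eta|Q'|\e^2 , \tag{5.4}
\end{equation}
provided that $J$ is large in terms of $j_1$ and $\e$ is small.

\emph{Step 3: labels.} Call a dyadic cube $Q$ of size $L\ge L_1$ \emph{light} for $u$ if
\[
\int_{-T-3}^0\int_{5Q}|u-u_\e^*|^2+\int_Q|(u-u^*_\e)(0)|^2\le L^\gamma|Q|\e^2 .
\]
The cubes that are not light have total measure at most $\sum_{L\ge L_1}CM^2L^{-\gamma}$, where $L$ runs over powers of two. This is at most $\eta$ for large $j_1$. If $Q$ is light and flat, then $k_Q$ differs from the mean of $u^*_\e(0)$ over $Q$ by at most $CL^{1+s}\e$.

Given $u$, attach to each dyadic cube of size $L\ge L_1$ a label that records:
\begin{itemize}
\item whether it is light and active, and if so the class of $u$ in Lemma 4.1;
\item whether it is light and flat, and if so $k_Q$ rounded to a multiple of $\eta\e$;
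\item when $L=L_1$, whether it contains a good point.
\end{itemize}
For large $j_1$ a cube has at most $e^{2L}$ possible labels. Divide $\mathcal C_\e$ into families that have the same labels on all cubes. Since $n\ge2$, the logarithm of the number of families is at most
\[
\sum_{L\ge L_1}2L\,|B|(Lr)^{-n}\le\delta\e^{-d}
\]
for large $j_1$.

\emph{Step 4: covering one family.} The labels determine a partition of $\Omega\cap B$ into three sets. The set $X_1$ is the union of the light active cubes. The set $X_2$ is the part outside $X_1$ of the cubes of size $L_1$ that contain a good point and lie in a light flat cube. The remainder $X_3$ has measure at most $(4+4n|B|)\eta$.

Apply Lemma 4.1 to the maximal light active cubes, which are disjoint. It shows that the values $u(0)$ have diameter at most $(L_1^{-\gamma}|B|)^{1/2}\e\le\delta\e$ in $L^2(X_1)$.

By Lemma 2.3, if $\eta$ is small, their $\delta\e$-entropy in $L^2(X_3)$ is at most $\delta\e^{-d}$.

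By (5.4), in $L^2(X_2)$ each $u(0)$ is within $2(\eta|B|)^{1/2}\e\le\delta\e$ of a fixed step function plus $\sum_Q\Theta_Qv_Q(1)$. The sum runs over the light flat cubes. These cubes meet $K$ and have sides $O(r)$, and $\tau_{\bar u,T}$ is continuous and positive on $\Gamma$. Hence
\[
h_Q=O(\e^{2+d}),\qquad\sum_Q|Q|\tau_Q^{-\theta}\le\W+o(1).
\]
Their number is at most $|B|L_1^{-n}\e^{-d}$, which is at most $\delta\e^{-d}/C_\delta$ for large $j_1$. We apply Lemma 3.2, in which the last term is $O(\ln(1/\e))$.

Combining the three coverings and counting the families, we arrive at
\[
\limsup\e^dH_{(1+4\delta)\e}\big(\{u(0):u\in\mathcal C_\e\};\Omega\cap B\big)\le\kappa_\delta\W^{1+d/2}+3\delta .
\]
To finish, apply this with $\e/(1+4\delta)$ and $5M$ in place of $\e$ and $M$, and let $\delta\to0$.
\end{proof}

\begin{theorem}
$\limsup_{\e\to0}\e^dH_\e(\A)\le\kappa(\W^*)^{1+d/2}<\infty$.
\end{theorem}

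\begin{proof}
Put $\W_T=\sup_{u\in\K}\int_{Z_T(u)\cap B_T}\tau_{u,T}^{-\theta}$. We first show that
\begin{equation}
\limsup_{T\to\infty}\W_T\le\W^*<\infty . \tag{5.5}
\end{equation}
By Lemma 2.1, $\tau_{u,T}\ge C^{-1}e^{(p-2)\beta_1T}$ outside $B(0,R_0)$ for $T\ge1$. This region therefore contributes nothing to $\W^*$, and at most $CT^{2n}e^{-\theta(p-2)\beta_1T}$ to $\W_T$. Inside $B(0,R_0)$ we have the integrable bound $\tau_{u,T}^{-\theta}\le C\sigma^{-\theta}$ for $T\ge1$. In particular $\W^*<\infty$.

Now let $T_k\to\infty$ and $u_k\to u$ in $\K$. The function $1_{Z_T(u)}\tau_{u,T}^{-\theta}$ is nonincreasing in $T$. Hence, for every finite $T$ and at every point of $\Omega_0$,
\[
\limsup_{k\to\infty}1_{Z_{T_k}(u_k)}\tau_{u_k,T_k}^{-\theta}\le1_{Z_T(u)}\tau_{u,T}^{-\theta}.
\]
The right-hand side decreases to $1_{Z(u)}\tau_u^{-\theta}$ as $T\to\infty$. Fatou's lemma and the compactness of $\K$ give (5.5).

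Fix $\delta\in(0,1)$, and let $T\ge1$ satisfy $\delta_T\le\delta$. By Lemma 2.4, $\A$ contains a $\delta\e$-net $\mathcal N$ with $\ln\#\mathcal N=O(\e^{-d})$. Extend its points to elements of $\K$. By Lemma 2.4 again, these trajectories can be divided into at most $\exp(C\delta^{d/2}\e^{-d})$ groups, each of diameter at most $\e/\sqrt\delta$ at time $-T-4$. Here $C$ does not depend on $\delta$ or $T$.

Fix a member $u^*$ of each group. Apply Remark 2.1, remove the trajectories it selects, and repeat. This divides the group into at most $1+\log_2\#\mathcal N$ subgroups, each of which satisfies (2.5) at its own time $t\in[-\delta,0]$. After a time shift by $t$, the subgroup satisfies the inequality assumed in Lemma 5.1. It follows that, uniformly over the subgroups,
\[
H_\e(\{u(t)\};\Omega\cap B_T)\le\big(\kappa\W_T^{1+d/2}+o(1)\big)\e^{-d}.
\]
Indeed, suppose that this failed along a sequence $\e\to0$. We could pass to a subsequence along which the shifted trajectories $u^*$ converge in $\K$, and Lemma 5.1 would give a contradiction.

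By (2.3), $u(t)$ is within $\sqrt\delta\,\e$ of $u^*(t)$ in $L^2(\Omega\setminus B_T)$. By (2.2), the map $S(-t)$, which sends $u(t)$ to $u(0)$, has Lipschitz constant at most $e^{c_0\delta}$ on $L^2(\Omega)$. So, with $\rho_\delta=e^{c_0\delta}(1+\sqrt\delta)+\delta$,
\[
\limsup_{\e\to0}\e^dH_{\rho_\delta\e}(\A)\le\kappa\W_T^{1+d/2}+C\delta^{d/2}.
\]
The left-hand side equals $\rho_\delta^{-d}\limsup_{\e\to0}\e^dH_\e(\A)$. Let $T\to\infty$, using (5.5), and then let $\delta\to0$.
\end{proof}

Lemma 3.1 and Theorems 3.1 and 5.1 together prove Theorem 1.1.

\begin{proof}[Proof of Theorem 1.2]
(i) By Lemma 2.2, $Z(u)\subset G$ up to a null set for every $u\in\K$. Since $f'(u)\ge f'(a)$,
\[
\frac1{\tau_u}\le\frac{(p-2)(-\beta-f'(a))_+}\sigma .
\]
For the given equilibrium $\phi$, equality holds on $G\cap\Omega_0$, and this set lies in $\inte Z(\phi)$. Hence $\W_*$ and $\W^*$ both equal the integral in the statement.

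(ii) Every bounded solution $U$ of the ordinary differential equation belongs to $\K$ and has $Z(U)=\Omega_0$. So $\W_*\ge\tau_f^{-\theta}\int_\Omega\sigma^{-\theta}$. Conversely, let $u\in\K$. By Lemma 2.2, for a.e. $x\in Z(u)$ the function $u(\cdot,x)$ is a bounded solution of that equation on $(-\infty,0]$. By the conditions in (P), it extends to a bounded solution on $\R$. Hence $\tau_u(x)\ge\sigma(x)\tau_f$, and $\W^*\le\tau_f^{-\theta}\int_\Omega\sigma^{-\theta}$. Since $\theta(1+d/2)=n/p$, the formula follows from Theorem 1.1.
\end{proof}

\end{document}
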